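\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ssm{\smallsetminus}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Level structures and the variation operator]{Level structures on cyclic covers of $\PP^n$ and the variation operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Looijenga compares the primitive homology modulo $d$ of a smooth degree $d$ hypersurface in $\PP^n$ with the co-invariants of the primitive homology of the $\mu_d$-cover branched along it. We give a short proof that makes no use of Fermat hypersurfaces. The variation operator realizes the four lattices involved as the kernels and images of two operators on a single lattice, and the theorem can then be read off. The argument also proves an injectivity statement that was left open for composite $d$.
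\end{abstract}

\section*{Introduction}

A smooth hypersurface $Z'\subset\PP^n$ of degree $d>1$ is the branch locus of a $\mu_d$-cover $Z\to\PP^n$. Looijenga \cite{looijenga} constructs maps $r$ and $s$, going in opposite directions, between the $\mu_d$-co-invariants of the primitive (co)homology of $Z$ and the primitive (co)homology of $Z'$ modulo $d$. His main theorem \cite[Thm.~3.3]{looijenga} says that one of them (which one depends on the parity of $n$) is onto with kernel a subgroup of $\ZZ/d$, and that together they factor the intersection form. We reprove this in Theorem \ref{thm:main}, with two additions: the kernel is all of $\ZZ/d$, and the other map is injective. In \cite{looijenga} these are obtained for prime $d$, and injectivity for general $d$ is left as a question.

The proof in \cite{looijenga} passes to the Fermat hypersurface, invokes Pham's description of its affine homology and intersection form \cite{pham}, and computes with ideals in the group ring of $\mu_d^{n+1}$. We work with the given hypersurface. Let $g$ be the standard generator of $\mu_d$, and let $T=1-g$ and $N=1+g+\cdots+g^{d-1}$ act on $M=H_n(Z\ssm Z')$. By rotating the unit sphere of $\CC^{n+1}$ we show that the maps from primitive homology to primitive cohomology, for $Z$ and for $Z'$, are the inclusions
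\[
TM\subset\ker N\qquad\text{and}\qquad NM\subset\ker T.
\]
In these terms $r(Tm)=Nm$ and $s(Nm)=Tm$, and the theorem follows at once. Apart from elementary algebraic topology we use only the Lefschetz hyperplane theorem.

The geometric ingredients are classical, although we prove what we need of them. The rotation is the monodromy flow of Milnor's fibration \cite{milnor}, and the isomorphism it produces is the variation operator, whose bijectivity is a basic fact of singularity theory (see \cite{lamotke} and \cite[\S2.3]{agv}). Composing it with $N$ gives the variation of the $d$th power of the monodromy, a device familiar from the theory of branched cyclic covers of knots (cf.\ \cite{dk}). For a homogeneous polynomial this power is a twist along the boundary \cite[\S4c]{seidel}, \cite{aa}, and formula \eqref{eqn:var} below expresses that fact in homology. For cubic surfaces the map $s$ already appears in work of Allcock, Carlson and Toledo \cite[\S2]{act98}, \cite{act02}. What we contribute is the identification displayed above and the deduction of the theorem from it.

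\section{Primitive homology and hyperplane sections}\label{sect:lefschetz}

Coefficients are in $\ZZ$, and we identify the homology of a compact complex manifold with its cohomology by Poincar\'e duality. Let $Y\subset\PP^{k+1}$ be a smooth hypersurface of degree $d$. As in \cite{looijenga}, we put
\[
H_P(Y):=\ker\big(H_k(Y)\to H_k(\PP^{k+1})\big),\qquad
H^P(Y):=\operatorname{coker}\big(H^k(\PP^{k+1})\to H^k(Y)\big).
\]
Thus $H^P(Y)$ is $H_k(Y)$ modulo the class of a linear section if $k$ is even, and is $H_k(Y)$ if $k$ is odd. We write $\iota_Y:H_P(Y)\to H^P(Y)$ for the inclusion in $H_k(Y)$ followed by the projection.

The Lefschetz hyperplane theorem says that $H_i(Y)\to H_i(\PP^{k+1})$ is bijective for $i<k$ and onto for $i=k$. By universal coefficients and duality, $H_i(Y)$ is then spanned by a linear section for $i>k$ (and is zero if such an $i$ is odd), and $H^P(Y)=\operatorname{Hom}(H_P(Y),\ZZ)$ is torsion free. Since a linear section has degree $d$, we also see that
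\begin{equation}\label{eqn:iota}
\text{$\iota_Y$ is injective, with cokernel $0$ for odd $k$ and $\ZZ/d$ for even $k$.}
\end{equation}

Now let $Z\subset\PP^{n+1}$ be smooth of degree $d$, with $n\ge1$. Let $Z'\subset Z$ be a transversal hyperplane section and put $\mathring Z:=Z\ssm Z'$. The \emph{tube map} $\tau:H_{n-1}(Z')\to H_n(\mathring Z)$ replaces each point of a cycle by a small normal circle; the tube is oriented as (counterclockwise circle)$\,\times\,$(cycle). The next lemma is standard (it is part of \cite[Lemma~1.1]{looijenga}), and we include the proof.

\begin{lemma}\label{lemma:sequences}
The tube map, the boundary map and the inclusions induce exact sequences
\begin{gather*}
0\to H^P(Z)\xrightarrow{\ j\ }H_n(Z,Z')\xrightarrow{\ \p\ }H_P(Z')\to0,\\
0\to H^P(Z')\xrightarrow{\ \tau\ }H_n(\mathring Z)\xrightarrow{\ p\ }H_P(Z)\to0 .
\end{gather*}
\end{lemma}

\begin{proof}
The homology sequence of $(Z,Z')$ and the Gysin sequence read
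\begin{gather*}
H_n(Z')\to H_n(Z)\to H_n(Z,Z')\to H_{n-1}(Z')\to H_{n-1}(Z),\\
H_{n+1}(Z)\to H_{n-1}(Z')\to H_n(\mathring Z)\to H_n(Z)\to H_{n-2}(Z'),
\end{gather*}
where the outer maps of the second line are intersection with $Z'$. The groups on the far left are spanned by linear sections, so the first maps have cokernels $H^P(Z)$ and $H^P(Z')$. The groups on the far right are $H_{n-1}(\PP^n)$ and $H_{n-2}(\PP^n)\cong H_n(\PP^{n+1})$, so the last maps have kernels $H_P(Z')$ and $H_P(Z)$.
\end{proof}

\section{Two endomorphisms that annihilate each other}\label{sect:algebra}

All the algebra we need is in the following lemma. It is a symmetric form of the construction in \cite[\S2]{looijenga} for a cyclic group.

\begin{lemma}\label{lemma:algebra}
Let $x,y$ be endomorphisms of an abelian group $M$ with $xy=yx=0$ and $\ker x\cap\ker y=0$. Then the rule $xm\mapsto ym$ defines a homomorphism
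\[
\varphi_{x,y}:\ xM/x^2M\to\ker x/y(\ker x)
\]
with kernel isomorphic to $\ker y/xM$. If $\ker x=yM$, then $\varphi_{x,y}$ maps onto the source $yM/y^2M$ of $\varphi_{y,x}$, the map $\varphi_{y,x}$ is injective, and $\varphi_{y,x}\varphi_{x,y}$ is induced by the inclusion $xM\subset\ker y$.
\end{lemma}

\begin{proof}
We have $xm\in x^2M$ if and only if $m\in\ker x+xM$, and $ym\in y(\ker x)$ if and only if $m\in\ker x+\ker y$. As $xM\subset\ker y$, the map is well defined, with kernel $x(\ker y)/x(xM)$. This is isomorphic to $\ker y/xM$ because $x$ is injective on $\ker y$.

By symmetry, $\varphi_{y,x}$ has kernel $\ker x/yM$. If this group vanishes, then $\varphi_{x,y}$ is visibly onto, and the composite is $xm\mapsto ym\mapsto xm$.
\end{proof}

\section{The cyclic cover}\label{sect:cover}

Let $Z'\subset\PP^n$, $n\ge1$, be a smooth hypersurface given by a form $F(z_0,\dots,z_n)$ of degree $d>1$. Its cyclic cover is the hypersurface $Z\subset\PP^{n+1}$ given by $F(z)+w^d=0$, and $Z'$ is the transversal hyperplane section $w=0$. The generator $g:=e^{2\pi i/d}$ of $\mu_d$ acts by $[z:w]\mapsto[z:e^{2\pi i/d}w]$. It fixes $Z'$ pointwise, and the maps of Section \ref{sect:lefschetz} are equivariant. Put
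\[
T:=1-g,\qquad N:=1+g+\cdots+g^{d-1},
\]
so that $TN=NT=0$, and a $\ZZ\mu_d$-module $L$ has co-invariants $L_{\mu_d}=L/TL$. Looijenga's maps are the vertical arrows of the square
\begin{equation}\label{eqn:square}
\begin{tikzcd}
\ZZ/d\otimes H^P(Z') & \ZZ/d\otimes H_P(Z')\arrow[l,"\bar\iota_{Z'}"']\arrow[d,"s"]\\
H_P(Z)_{\mu_d}\arrow[u,"r"]\arrow[r,"\bar\iota_Z"] & H^P(Z)_{\mu_d}
\end{tikzcd}
\end{equation}
whose horizontal arrows are induced by $\iota_{Z'}$ and $\iota_Z$. On representatives they are given by
\begin{equation}\label{eqn:rs}
r(pm)=\tau^{-1}(Nm),\qquad s(\p a)=j^{-1}(Ta),
\end{equation}
for $m\in H_n(\mathring Z)$ and $a\in H_n(Z,Z')$. So $r$ sums the translates of a cycle and writes the result as a tube, while $s$ takes the boundary of an $n$-chain $a$ to the cycle $a-ga$. The proof below will show in passing that these rules are well defined. (Another generator of $\mu_d$ or the other orientation of tubes would multiply $s$ or $r$ by a unit. With our choices no such unit appears in the theorem.)

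By \eqref{eqn:iota}, $\bar\iota_{Z'}$ is invertible for even $n$ and $\bar\iota_Z$ is invertible for odd $n$.

\begin{theorem}\label{thm:main}
If $n$ is even, then $r$ is onto with kernel isomorphic to $\ZZ/d$, the map $s$ is injective, and
\[
\bar\iota_Z=s\circ\bar\iota_{Z'}^{\,-1}\circ r .
\]
If $n$ is odd, then $s$ is onto with kernel isomorphic to $\ZZ/d$, the map $r$ is injective, and
\[
\bar\iota_{Z'}=r\circ\bar\iota_Z^{\,-1}\circ s .
\]
\end{theorem}

In particular, \cite[Cor.~3.4]{looijenga} holds without the assumption that $d$ is prime:

\begin{corollary}\label{cor:main}
For even $n$, the map $s$ identifies $\ZZ/d\otimes H_P(Z')$ with the image of $\bar\iota_Z$. For odd $n$, the map $r$ identifies $H_P(Z)_{\mu_d}$ with the image of $\bar\iota_{Z'}$.\hfill$\square$
\end{corollary}

\begin{example}
For a cubic surface $Z'$, the lattice $H_P(Z')$ is up to sign the root lattice of type $E_6$. We recover the identification of $H_3(Z)_{\mu_3}$ with the $5$-dimensional nondegenerate quotient of $\FF_3\otimes H_P(Z')$ (see \cite{act98,act02,looijenga}). For a case with composite $d$, let $Z'$ be a plane quartic, so that $Z$ is a K3 surface. Then $H_1(Z';\ZZ/4)$ is identified with the image of $H_P(Z)_{\mu_4}\to H^P(Z)_{\mu_4}$.
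\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

The two sequences of Lemma \ref{lemma:sequences} have the same middle term, in the following sense.

\begin{lemma}\label{lemma:var}
There is an equivariant isomorphism $V:H_n(Z,Z')\to H_n(\mathring Z)$ such that
\begin{equation}\label{eqn:var}
V\circ j\circ\iota_Z\circ p=T\qquad\text{and}\qquad N\circ V=\tau\circ\iota_{Z'}\circ\p .
\end{equation}
\end{lemma}

\begin{proof}
Let $S\subset\CC^{n+1}$ be the unit sphere, and put
\[
X:=\{z\in S: F(z)\in\RR_{\le0}\},\qquad K:=\{z\in S: F(z)=0\}.
\]
The map $S\times[0,\infty)\to\PP^{n+1}$, $(z,w)\mapsto[z:w]$, gives polar coordinates around the hyperplane $w=0$. In these coordinates $Z$ is the graph of $|F|^{1/d}$ over $X$. So
\[
\pi:X\to Z,\qquad z\mapsto[z:|F(z)|^{1/d}],
\]
is the real oriented blow-up of $Z$ along $Z'$: the space $X$ is a compact manifold with boundary $K$, its interior is mapped homeomorphically onto $\mathring Z$, and $K\to Z'$ is the normal circle bundle. We may therefore identify $H_n(X)=H_n(\mathring Z)$ and $H_n(X,K)=H_n(Z,Z')$.

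Consider the flow $\rho(t,z)=\rho_t(z):=e^{-2\pi it/d}z$ on $S$. Since
\[
[\rho_t(z):w]=[z:e^{2\pi it/d}w],
\]
the map $\rho_1$ acts on $X$ as $g$, and $\rho_t$ turns the normal circles, which make up $K$, counterclockwise through the angle $2\pi t/d$. In particular, if $c$ is an $(n-1)$-cycle on $K$, then $\rho([0,d]\times c)$ represents the tube over $\pi(c)$.

As $F(\rho_t z)=e^{-2\pi it}F(z)$, the map $\rho:[0,1]\times X\to S$ takes the boundary of $[0,1]\times X$ into $X$ and its interior bijectively onto $S\ssm X$. It is thus a relative homeomorphism of compact triangulable pairs, and $a\mapsto\rho([0,1]\times a)$ is an isomorphism $H_n(X,K)\cong H_{n+1}(S,X)$. The boundary map $H_{n+1}(S,X)\to H_n(X)$ is also an isomorphism, because $S$ is a sphere of dimension $2n+1$ and $n\ge1$. Let $V$ be minus the composite. It is equivariant, since $\rho_1$ commutes with the flow. On a relative $n$-cycle $a$ of $(X,K)$ it is given by
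\[
V(a)=-\p\rho([0,1]\times a)=a-ga+\rho([0,1]\times\p a).
\]
If $a$ is an absolute cycle, the right hand side is $Ta$. This is the first identity, as $j\iota_Zp$ is the natural map $H_n(X)\to H_n(X,K)$. For any $a$, applying $N$ kills $a-ga$ and turns the last term into $\rho([0,d]\times\p a)$, which is the tube over $\pi(\p a)$. This is the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:var}, the operators $T$ and $N$ on $M:=H_n(\mathring Z)$ factor equivariantly as
\begin{align*}
T&:\ M\xrightarrow{\ \ p\ \ }H_P(Z)\xrightarrow{\ \iota_Z\ }H^P(Z)\xrightarrow{\ Vj\ }M,\\
N&:\ M\xrightarrow{\p V^{-1}}H_P(Z')\xrightarrow{\ \iota_{Z'}\ }H^P(Z')\xrightarrow{\ \tau\ }M.
\end{align*}
In each line the first map is onto and the other two are injective. Regard the injections as inclusions, so that $p$ becomes $T$ and $\p V^{-1}$ becomes $N$. By Lemma \ref{lemma:sequences}, the kernel of the first map of either line is the image of the last map of the other. Hence
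\begin{equation}\label{eqn:dictionary}
H_P(Z)=TM\subset\ker N=H^P(Z),\qquad H_P(Z')=NM\subset\ker T=H^P(Z').
\end{equation}
On the torsion free group $H^P(Z')=\ker T$, the operator $N$ is multiplication by $d$. So $\ker T\cap\ker N=0$, and the square \eqref{eqn:square} becomes
\[
\begin{tikzcd}
\ker T/N(\ker T) & NM/N^2M\arrow[l]\arrow[d,"s"]\\
TM/T^2M\arrow[u,"r"]\arrow[r] & \ker N/T(\ker N)
\end{tikzcd}
\]
with horizontal arrows induced by the inclusions. The rules \eqref{eqn:rs}, with $m=Va$ in the second, now read $r(Tm)=Nm$ and $s(Nm)=Tm$. In other words, $r=\varphi_{T,N}$ and $s=\varphi_{N,T}$.

If $n$ is even, then \eqref{eqn:iota} says that $\ker T=NM$ and $\ker N/TM\cong\ZZ/d$, and the theorem is Lemma \ref{lemma:algebra} for $(x,y)=(T,N)$. If $n$ is odd, then $\ker N=TM$ and $\ker T/NM\cong\ZZ/d$, and it is Lemma \ref{lemma:algebra} for $(x,y)=(N,T)$.
\end{proof}

\begin{remark}
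By \eqref{eqn:dictionary}, the surjection $H_n(Z,Z')_{\mu_d}\to H_P(Z')$ has kernel $\ker N/TM$, which is $\ZZ/d$ for even $n$. So the second assertion of \cite[Lemma~3.1]{looijenga}, that this map is an isomorphism, holds only for odd $n$. This does not affect $s$, whose description by chains in \cite[\S3]{looijenga} is the one used in \eqref{eqn:rs}.
\end{remark}

\end{document}
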